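\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pless}{\preccurlyeq}

\begin{document}

\title[Gaussian random sums on trees: a short proof]{A short proof of the boundedness criterion for Gaussian random sums on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\TT$ be a rooted tree in which the number of children of a vertex is bounded and at least two. Attach independent standard Gaussian variables $Z(u)$ to the vertices and, for a square-summable real sequence $\alpha$, add up $\alpha_{|u|}Z(u)$ along the paths issuing from the root. Han, Qiu and Wang proved that the almost sure boundedness and the almost sure uniform convergence of these sums are both equivalent to
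\[
\sum_{l=1}^\infty\Big(\frac1l\sum_{k=l}^\infty\alpha_k^2\Big)^{1/2}<\infty,
\]
and they estimated the supremum from both sides. We give a self-contained proof of their full theorem, with explicit constants. It consists of one lemma on numerical sequences, one first moment and one second moment. The same argument treats trees of unbounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian random sums on trees}
Let $\TT$ be a locally finite tree with root $\rho$ and without leaves. We write $|v|$ for the generation of a vertex $v$, and $u\pless v$ if $u$ lies on the path from $\rho$ to $v$. Throughout, $(Z(v))_{v\in\TT}$ are independent $N(0,1)$ variables and $\alpha=(\alpha_k)_{k\ge1}$ is a real sequence with $\sum_k\alpha_k^2<\infty$. The question is to decide when the process
\[
G(v):=\sum_{\rho\ne u\pless v}\alpha_{|u|}Z(u),\qquad v\in\TT,
\]
is almost surely bounded.

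Such sums go back to Fernique's work on majorizing measures \cite{Fer}. On the binary tree, Lifshits and Linde \cite{LL} showed that $\sum_k|\alpha_k|<\infty$ is necessary, by following a greedy ray. Using dyadic blocks of generations and Gaussian concentration, they showed that it is sufficient for regular weights, such as positive non-increasing ones. Han, Qiu and Wang \cite{HQW} found the criterion for arbitrary $\alpha$, which is Theorem~\ref{thm-main} below. The later papers \cite{AHS,Zha} study related sums with heavy-tailed marks and geometric or random discounts.

The only earlier proof of the criterion that we know is that of \cite{HQW}. It represents the process on the binary tree as a random Walsh series, applies the Marcus--Pisier theorem \cite{MP}, and evaluates an entropy integral. Doob's inequality, used twice, and the integrability theorem for Gaussian suprema then handle the partial sums. Other trees are encoded in the binary one.

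The proof below works directly on the tree. The series in the criterion is, up to constants, the norm dual to
\[
z\longmapsto\sup_{n\ge1}\Big(\frac{z_1^2+\dots+z_n^2}{n}\Big)^{1/2}.
\]
A first moment shows that the sequences of Gaussian variables read along the rays form a bounded set for the latter norm, which gives sufficiency. A second moment shows that a drift of small norm can be added along a random ray without making rare events likely, which gives necessity. We need no chaining or block decomposition, no maximal inequality, and no comparison, concentration or integrability theorem for Gaussian processes. Apart from the Cauchy--Schwarz inequality, the tools are the identities
\begin{equation}\label{eq-gauss}
\int_\R e^{x^2/4}\varphi(x)\,dx=\sqrt2,\qquad e^{tx-t^2/2}\varphi(x)=\varphi(x-t)
\end{equation}
for the standard Gaussian density $\varphi$.

The ingredients have precedents, and our contribution is to combine them. Dualities like Lemma~\ref{lem-dual} are classical; see \cite{Beu,Ben,BLT}. Our proof of its first part extends the computation by which the appendix of \cite{HQW} bounds $\sum_k|\alpha_k|$. The first moment is the usual Chernoff bound for branching random walks. The variable $L$ in Proposition~\ref{prop-lower} is the additive martingale of \cite{KP,Big}, with a parameter depending on the generation. Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ} use such likelihood ratios, and their second moments, to show that a planted path cannot be detected. A planted signal also underlies Zadik's proof \cite{Zad} of the majorizing measure theorem. The comparison of trees in Section~\ref{sec-red} comes from \cite{HQW}.

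To state the results, let $\partial\TT$ be the set of rays $\xi=(\rho,\xi_1,\xi_2,\dots)$, in which each vertex is a child of the preceding one. With a ray we associate the series
\begin{equation}\label{eq-series}
X(\xi):=\sum_{k=1}^\infty\alpha_kZ(\xi_k),
\end{equation}
whose $n$-th partial sum is $G(\xi_n)$. Put
\[
M_n:=\max_{|v|=n}|G(v)|,\qquad M^*:=\sup_{n\ge1}M_n,\qquad
\Sigma_N:=\sup_{n\ge N}\,\sup_{m\ge0}\,\sup_{\xi\in\partial\TT}\Big|\sum_{k=n}^{n+m}\alpha_kZ(\xi_k)\Big|.
\]

\subsection{Main results}
Let $D(v)$ be the number of children of $v$, and set $D_{\min}:=\inf_vD(v)$ and $D_{\max}:=\sup_vD(v)$. The following is \cite[Theorem 1.1]{HQW}, with its numerical constants made explicit.

\begin{theorem}[Han--Qiu--Wang]\label{thm-main}
If $2\le D_{\min}\le D_{\max}<\infty$, then each of the following statements implies the other three:
\begin{itemize}
\item[(1)] $M^*<\infty$ almost surely;
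\item[(2)] $\E[\Sigma_N^2]\to0$ as $N\to\infty$;
\item[(3)] with probability one, the series \eqref{eq-series} converges uniformly on $\partial\TT$;
\item[(4)] $\displaystyle Q(\alpha):=\sum_{l=1}^\infty\Big(\frac1l\sum_{k=l}^\infty\alpha_k^2\Big)^{1/2}<\infty$.
\end{itemize}
When they hold,
\begin{equation}\label{eq-main}
\frac{\sqrt{\log D_{\min}}}{12}\,Q(\alpha)\le
\Big(\E\sup_{\xi\in\partial\TT}|X(\xi)|^2\Big)^{1/2}\le
\big(\E[(M^*)^2]\big)^{1/2}\le6\sqrt{\log D_{\max}}\,Q(\alpha).
\end{equation}
\end{theorem}

\begin{remark}
The proof gives more than (3). By \eqref{eq-up} below, there is a single event of probability one on which $\sum_k|\alpha_kZ(\xi_k)|$ converges uniformly on $\partial\TT$ for every $\alpha$ with $Q(\alpha)<\infty$.
\end{remark}

Unbounded degrees only change the weights. For a sequence $\qq=(q_k)_{k\ge1}$ of integers $q_k\ge2$, define, as in \cite{HQW},
\begin{equation}\label{eq-Qq}
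Q(\qq;\alpha):=\sum_{l=1}^\infty\frac{\log q_l}{\sqrt{\log(q_1\cdots q_l)}}\,r_l,
\qquad\text{where}\quad r_l:=\Big(\sum_{k=l}^\infty\alpha_k^2\Big)^{1/2}.
\end{equation}
If $q_k=q$ for all $k$, then $Q(\qq;\alpha)=\sqrt{\log q}\;Q(\alpha)$.

\begin{theorem}\label{thm-general}
Let $p_k$ and $q_k$ be the minimum and the maximum of $D(v)$ over $|v|=k-1$. Suppose that $D_{\min}\ge2$ and $\sup_k(\log q_k/\log p_k)<\infty$. Then each of the statements {\rm(1)}, {\rm(2)}, {\rm(3)} is equivalent to $Q(\qq;\alpha)<\infty$.
\end{theorem}

\begin{remark}\label{rem-index}
This is \cite[Theorem 1.7]{HQW} with an index corrected. In the arXiv version of July 2021, the criterion is written with the maximal degree in generation $k$ instead of $k-1$. The Appendix shows that the shift matters when the degrees grow very fast. It does not affect Theorem~\ref{thm-main}.
\end{remark}

\section{The case of spherically symmetric trees}

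Fix a sequence $\qq$ of integers $q_k\ge2$. In this section the tree is $\TT(\qq)$, in which every vertex of generation $k-1$ has $q_k$ children. Put
\[
h_k:=\log q_k,\qquad H_n:=h_1+\dots+h_n,\qquad H_0:=0.
\]
Thus generation $n$ has $e^{H_n}$ vertices, $H_n\ge n\log2$, and $Q(\qq;\alpha)=\sum_lh_lr_l/\sqrt{H_l}$. Theorem~\ref{thm-main} needs only constant sequences, for which $H_n=n\log q$.

\subsection{The approach by duality}
For a real sequence $z=(z_k)_{k\ge1}$, set
\[
\|z\|:=\sup_{n\ge1}\Big(\frac{z_1^2+\dots+z_n^2}{H_n}\Big)^{1/2}.
\]

\begin{lemma}\label{lem-dual}\leavevmode
\begin{itemize}
\item[(i)] If $Q(\qq;\alpha)$ and $\|z\|$ are finite, then $\sum_k|\alpha_kz_k|\le\sqrt2\,\|z\|\,Q(\qq;\alpha)$.
\item[(ii)] Whether or not $Q(\qq;\alpha)$ is finite, there is a real sequence $b$ with $\|b\|\le\frac23$ and $\sum_k\alpha_kb_k=\frac13Q(\qq;\alpha)$, all terms of this series being non-negative.
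\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $H_k^{-2}=\int_{H_k}^\infty2t^{-3}\,dt$ and $\sum_{k:\,H_k\le t}z_k^2\le t\|z\|^2$. Therefore
\[
\sum_{k\ge l}\frac{z_k^2}{H_k^2}\le\int_{H_l}^\infty2t^{-3}\cdot t\|z\|^2\,dt=\frac{2\|z\|^2}{H_l}.
\]
Insert $1=\sum_{l\le k}h_l/H_k$ and apply the Cauchy--Schwarz inequality:
\[
\sum_{k\ge1}|\alpha_kz_k|=\sum_{l\ge1}h_l\sum_{k\ge l}|\alpha_k|\,\frac{|z_k|}{H_k}
\le\sqrt2\,\|z\|\sum_{l\ge1}\frac{h_lr_l}{\sqrt{H_l}}.
\]

(ii) Let $a^{(l)}$ be the normalized tail of $\alpha$, that is, $a^{(l)}_k:=\alpha_k\one(k\ge l)/r_l$, with $a^{(l)}:=0$ if $r_l=0$. Define
\[
b:=\frac13\sum_{l\ge1}\frac{h_l}{\sqrt{H_l}}\,a^{(l)}.
\]
Only the terms with $l\le n$ contribute to the first $n$ coordinates. So $b$ is well defined, and the triangle inequality in $\R^n$ gives
\[
(b_1^2+\dots+b_n^2)^{1/2}\le\frac13\sum_{l=1}^n\frac{h_l}{\sqrt{H_l}}
\le\frac13\int_0^{H_n}\frac{dt}{\sqrt t}=\frac23\sqrt{H_n}.
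\]
The remaining claims follow from $\alpha_ka_k^{(l)}\ge0$ and $\sum_k\alpha_ka^{(l)}_k=r_l$.
\end{proof}

\subsection{Gaussian variables along the rays}

\begin{proposition}\label{prop-upper}
The variable $W:=\sup_{\xi\in\partial\TT(\qq)}\|(Z(\xi_k))_{k\ge1}\|$ satisfies $\E[W^2]\le18$.
\end{proposition}

\begin{proof}
Put $S(v):=\sum_{\rho\ne u\pless v}Z(u)^2$, so that $W^2=\sup_{v\ne\rho}S(v)/H_{|v|}$, and let
\[
Y:=\sum_{v\ne\rho}\exp\big(\tfrac14S(v)-3H_{|v|}\big).
\]
By \eqref{eq-gauss},
\[
\E[Y]=\sum_{n\ge1}e^{H_n}\,2^{n/2}\,e^{-3H_n}\le\sum_{n\ge1}2^{-3n/2}<1.
\]
Each term of $Y$ is at most $Y\le e^Y$, so $S(v)\le12H_{|v|}+4Y$ for every $v\neq\rho$. Since $H_{|v|}\ge\log2>\frac23$, we get $W^2\le12+6Y$.
\end{proof}

\begin{proposition}\label{prop-lower}
On $\TT(\qq)$, whether or not $Q(\qq;\alpha)$ is finite,
\[
\PP\Big(\limsup_{n\to\infty}M_n\ge\tfrac13Q(\qq;\alpha)\Big)\ge\frac1{16}.
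\]
\end{proposition}

\begin{proof}
Take $b$ from Lemma~\ref{lem-dual}(ii), so that $s_n:=\sum_{k\le n}\alpha_kb_k$ tends to $\frac13Q(\qq;\alpha)$. Fix $n$ and define
\[
L_v:=\prod_{\rho\ne u\pless v}\exp\big(b_{|u|}Z(u)-\tfrac12b_{|u|}^2\big)\quad(|v|=n),
\qquad L:=e^{-H_n}\sum_{|v|=n}L_v.
\]
If the last common ancestor of $v$ and $w$ is in generation $j$, then \eqref{eq-gauss} and $\|b\|^2\le\frac12$ give
\[
\E[L_vL_w]=\exp(b_1^2+\dots+b_j^2)\le e^{H_j/2}.
\]
Such pairs make up a proportion at most $e^{-H_j}$ of all pairs $(v,w)$ in generation $n$. Hence
\[
\E[L^2]\le\sum_{j=0}^ne^{-H_j/2}\le\sum_{j\ge0}2^{-j/2}<4.
\]

By \eqref{eq-gauss}, the density $L_v$ shifts each $Z(u)$ with $\rho\ne u\pless v$ by $b_{|u|}$. Under the probability $L_v\,d\PP$, the law of $G(v)$ is therefore symmetric about $s_n$. As $M_n\ge G(v)$, this yields $\E[L_v\one(M_n\ge s_n)]\ge\frac12$. Average over $v$ and apply the Cauchy--Schwarz inequality:
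\[
\tfrac12\le\E[L\,\one(M_n\ge s_n)]\le2\,\PP(M_n\ge s_n)^{1/2}.
\]
So every event $\{M_n\ge s_n\}$ has probability at least $\frac1{16}$. The event that infinitely many of them occur then also has probability at least $\frac1{16}$, and on it $\limsup_nM_n\ge\lim_ns_n$.
\end{proof}

\section{More general trees}

\subsection{Reduction to the spherically symmetric case}\label{sec-red}
Suppose that $\pp$ and $\qq$ are sequences of integers such that
\[
2\le p_k\le D(v)\le q_k\qquad\text{for all $v\in\TT$ with $|v|=k-1$.}
\]
By deleting or adding children we obtain trees $\TT(\pp)\subset\TT\subset\TT(\qq)$ with a common root. We take the variables $Z(v)$ to be defined on the largest one.

The maximum $M_n$ can only grow with the tree. Thus Proposition~\ref{prop-lower} for $\TT(\pp)$ gives, on $\TT$,
\begin{equation}\label{eq-low}
\PP\Big(\limsup_{n\to\infty}M_n\ge\tfrac13Q(\pp;\alpha)\Big)\ge\frac1{16}.
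\end{equation}

For the opposite bound, assume that $Q(\qq;\alpha)<\infty$ and put $\alpha^{\ge N}:=(\alpha_k\one(k\ge N))_{k\ge1}$. On the event $\{W<\infty\}$, which has probability one and does not depend on $\alpha$, Lemma~\ref{lem-dual}(i) gives
\begin{equation}\label{eq-up}
\Sigma_N\le\sup_{\xi\in\partial\TT}\sum_{k\ge N}|\alpha_kZ(\xi_k)|\le\sqrt2\,W\,Q(\qq;\alpha^{\ge N}).
\end{equation}
Passing from $\alpha$ to $\alpha^{\ge N}$ replaces $r_l$ in \eqref{eq-Qq} by $r_{\max(l,N)}$, which decreases to zero as $N\to\infty$. By Proposition~\ref{prop-upper} and dominated convergence,
\begin{equation}\label{eq-tail}
\big(\E[\Sigma_N^2]\big)^{1/2}\le6\,Q(\qq;\alpha^{\ge N})\longrightarrow0\qquad(N\to\infty).
\end{equation}

\subsection{Proofs of Theorem~\ref{thm-main} and Theorem~\ref{thm-general}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $p_k=D_{\min}$ and $q_k=D_{\max}$ for all $k$, so that
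\[
Q(\pp;\alpha)=\sqrt{\log D_{\min}}\,Q(\alpha),\qquad Q(\qq;\alpha)=\sqrt{\log D_{\max}}\,Q(\alpha).
\]

$(4)\Longrightarrow(2)$. This is \eqref{eq-tail}.

$(2)\Longrightarrow(3)$. The sequence $\Sigma_N$ is non-increasing, so (2) forces $\Sigma_N\to0$ almost surely. This is the uniform Cauchy criterion for \eqref{eq-series}.

$(3)\Longrightarrow(1)$. Each $M_n$ is finite, and it is the supremum norm on $\partial\TT$ of the $n$-th partial sum of \eqref{eq-series}. Uniform convergence therefore gives
\begin{equation}\label{eq-limit}
\lim_{n\to\infty}M_n=\sup_{\xi\in\partial\TT}|X(\xi)|<\infty\quad\text{almost surely},
\end{equation}
and a convergent sequence is bounded.

$(1)\Longrightarrow(4)$. If $Q(\pp;\alpha)=\infty$, then $\PP(M^*=\infty)\ge\frac1{16}$ by \eqref{eq-low}.

Finally, assume (1)--(4). By \eqref{eq-low} and \eqref{eq-limit},
\[
\E\sup_{\xi\in\partial\TT}|X(\xi)|^2\ge\frac1{16}\cdot\frac19\,Q(\pp;\alpha)^2,
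\]
which is the first inequality in \eqref{eq-main}. The other two follow from $\sup_\xi|X(\xi)|\le M^*\le\Sigma_1$ and from \eqref{eq-tail} with $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Take $\pp$ and $\qq$ as in the statement, and choose $K<\infty$ with $\log p_k\le\log q_k\le K\log p_k$ for all $k$. Comparing the series \eqref{eq-Qq} term by term, we find
\[
K^{-1/2}\,Q(\pp;\alpha)\le Q(\qq;\alpha)\le K\,Q(\pp;\alpha).
\]
So the two quantities are finite together, and the four implications above hold word for word with $Q(\qq;\alpha)<\infty$ in place of (4).
\end{proof}

\section{Appendix: An example for Remark~\ref{rem-index}}

Let $q_k=2^{4^{k^2}}$, $\TT=\TT(\qq)$ and $\alpha_k=2^{-(k+1)^2}$. Then
\[
h_l=4^{l^2}\log2,\qquad h_l\le H_l\le2h_l,\qquad\alpha_l\le r_l\le2\alpha_l.
\]
The $l$-th term of $Q(\qq;\alpha)$ is at most $2\alpha_l\sqrt{h_l}=4^{-l}\sqrt{\log2}$, so $G$ is almost surely bounded by Theorem~\ref{thm-general}. If the degrees are read in generation $k$ instead of $k-1$, then $q_k$ is replaced by $q_{k+1}$, and the $l$-th term becomes
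\[
\frac{h_{l+1}\,r_l}{\sqrt{h_2+\dots+h_{l+1}}}\ge\alpha_l\sqrt{\frac{h_{l+1}}2}=\sqrt{\frac{\log2}{2}}.
\]
The shifted series therefore diverges, although the process is bounded.

\end{document}
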